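# The number of exceptional primes of an abelian surface with quaternionic multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a number field and $R$ an order in an indefinite quaternion division algebra over $\mathbb Q$ whose discriminant is not $6,14,21,22,33$ or $46$. For abelian surfaces $A/K$ with endomorphism ring $R$, we show that the number of primes $\ell$ at which the $\ell$-adic representation is not surjective is bounded independently of $A$. This follows from a converse to the known surjectivity theorems: every sufficiently large prime of this kind satisfies $h(A)\le \ell^{25}$. The proof is unconditional and includes the normalizers of non-split Cartan subgroups.

## 1. Introduction

This paper is concerned with how the exceptional primes in the open image theorem depend on the abelian variety. We denote by $K$ a number field, by $A/K$ an abelian surface with stable Faltings height $h(A)$, and by $\ell$ a prime. We assume that $\operatorname{End}_K(A)=\operatorname{End}_{\overline K}(A)=R$ is an order in an indefinite quaternion division algebra $B/\mathbb Q$ of discriminant $D$. The image $G_{\ell^\infty}$ of $\operatorname{Gal}_K$ in $\operatorname{Aut}T_\ell(A)$ commutes with $R$. For $\ell$ prime to the discriminant of $R$ it is therefore a subgroup of $\operatorname{GL}_2(\mathbb Z_\ell)$.

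**Definition 1.1.** A prime $\ell$ not dividing the discriminant of $R$ is *exceptional* for $A/K$ if $G_{\ell^\infty}\ne\operatorname{GL}_2(\mathbb Z_\ell)$.

Lombardo [Lo] bounded the exceptional primes unramified in $K$ by an explicit polynomial in $[K:\mathbb Q]$ and $h(A)$. He raised the question whether the dependence on $A$ can be removed, which is the analogue of Serre's uniformity problem. We do not settle this question. We prove the weaker statement that the *number* of exceptional primes is bounded independently of $A$.

### 1.1 Notation and statement of the result

Implied constants, and the meaning of "$\ell$ large", depend only on $K$ and $R$, and on $\varepsilon$ where it occurs.

**Theorem 1.2.** *Suppose $D\notin\{6,14,21,22,33,46\}$. There is a constant $c(K,R)$ such that, for every $A/K$ as above, every exceptional prime $\ell>c(K,R)$ satisfies*
$$h(A)\le \ell^{25}.$$

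**Theorem 1.3.** *Under the same hypothesis, $c(K,R)$ can be chosen so that every such $A/K$ has fewer than $2^{22}$ exceptional primes larger than $c(K,R)$.*

**Remark 1.4.** If the Shimura curve of discriminant $D$ has genus at least $2$, Faltings' theorem leaves finitely many $A/K$ up to quadratic twist and isogeny, and both statements follow from the open image theorem. The discriminants of genus at most $1$ are the six excluded ones and $D=10,15,34$. The substance of the theorems lies in these last three, for which there are infinitely many geometric isomorphism classes once $K$ is large enough. Each of them has a prime factor congruent to $1$ modulo $4$, and this is the only property of $D$ we use.

Let us recall some earlier work. Upper bounds for exceptional primes in terms of the height go back to Masser and Wüstholz [MW], and were extended in [Lo] and [Zy]. The uniform results of Mazur [Ma], Bilu–Parent [BP] and Lemos [Le] for elliptic curves over $\mathbb Q$ rely on cusps and on quotients of rank zero of modular Jacobians. Shimura curves have no cusps. For them Arai and Momose [AM] adapted Momose's analysis of isogeny characters [Mo] (see also [LV]), a method that stops at the characters which imitate complex multiplication. That is the case we have to treat.

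Turcas [Tu] has recently deduced Serre uniformity for elliptic curves from the weak Bombieri–Lang conjecture. He reports that Alpöge has announced a proof of that conjecture, so far without the arguments. We expect that this route would give more than Theorem 1.3. Nothing below depends on it.

We finish with an outline of the proof. In section 2 we attach to a large exceptional prime two points on a Shimura curve of level $\ell$: the point $x$ given by $A$, and a CM point $y$ on which Galois acts in the same way. Sections 3 and 4 study heights and correspondences on this curve.

In section 5 we follow Vojta's proof of the Mordell conjecture [Vo] to show that $x$ cannot be strongly correlated with $y$ in the Jacobian if its height is large. As in Bombieri's Thue–Siegel principle [Bo], a known point serves to bound an unknown one. Normally the known point must itself have large height, which $y$ does not. What compensates for this is that the pair $(y,x)$ has $\gg\ell$ conjugates.

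In sections 6 and 7 we use the theorems of Gross–Zagier and Kolyvagin, in the forms given in [YZZ] and [Ne], to show that $x$ *is* strongly correlated with a conjugate of $y$. Quotients of rank one were used for quadratic Chabauty by Dogra and Le Fourn [DL]. The appendix proves a lower bound for an arithmetic volume.

## 2. Preliminaries

From now on $D$ has a prime factor $q_1\equiv1\pmod 4$. An isogeny of degree bounded in terms of $R$ reduces us to the case where $R=\mathcal O$ is a maximal order. We fix $A$ and a large exceptional prime $\ell$, and write $\rho:\operatorname{Gal}_K\to\operatorname{GL}_2(\mathbb F_\ell)$ for the residual representation. Its determinant is cyclotomic, so by Serre's lifting lemma its image does not contain $\operatorname{SL}_2(\mathbb F_\ell)$ (cf. [Lo, §5]).

### 2.1 The shape of the image

The surface $A$ has potentially good reduction everywhere. An element of inertia at $v$ acts on the Tate modules prime to $v$ with order $1,2,3,4$ or $6$, independent of the Tate module. Order $4$ is impossible for $v\nmid q_1$, because $\mathbb Q(i)\otimes\mathbb Q_{q_1}$ is not a field and so does not embed in the division algebra $\operatorname{End}_B(V_{q_1}A)$.

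At $v\mid\ell$ the surface therefore acquires good reduction over an extension of ramification index dividing $6$. Its $\ell$-divisible group is then the square of one of dimension $1$ and height $2$, to which the analysis of [Se, §1] applies. In particular, the projective image of inertia at $v$ either has order divisible by $\ell$, or is cyclic of order at least $(\ell-1)/6$.

**Lemma 2.1.** *There is a finite Galois extension $K_1/\mathbb Q$ containing $K$, depending only on $K$ and $D$, such that $\rho(\operatorname{Gal}_{K_1})$ lies in a subgroup $C$ which is either a Borel subgroup or a non-split Cartan subgroup.*

*Proof.* Inertia at $\ell$ rules out the projective images $A_4,S_4,A_5$. By Dickson's classification, either the image lies in a Borel subgroup, or it has order prime to $\ell$ and normalizes a Cartan subgroup.

In the second case consider the associated character of order at most $2$. It is unramified above $\ell$, since projective inertia there is cyclic of order greater than $2$. It is unramified at $v\nmid q_1\ell$, since projective inertia there has odd order. So it suffices to let $K_1$ contain the finitely many quadratic extensions of $K$ unramified outside $q_1\infty$. ∎

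**Lemma 2.2.** *There are an abelian surface $A_0$ with $\mathcal O$-action and with complex multiplication by the maximal order of an imaginary quadratic field $k$, taken from a finite list depending only on $K$ and $D$, and a number field $K'\supseteq K_1k$ of degree $O(1)$, with the following property. The residual representations of $A$ and $A_0$ have the same semisimplification $\psi\oplus\psi'$ on $\operatorname{Gal}_{K'}$. Moreover $\psi/\psi'$ has order $\gg\ell$ on $\operatorname{Gal}_{K'}$, and $\ell$ is split in $k$ if $C$ is a Borel subgroup and inert otherwise.*

*Proof.* This is Momose's argument. Let $\psi,\psi'$ be the characters of $\operatorname{Gal}_{K_1}$ occurring in $\rho\otimes\overline{\mathbb F}_\ell$, and fix a place $\mathfrak L\mid\ell$ of $\overline{\mathbb Q}$. The character $\psi^{12}$ is unramified outside $\ell$. By Raynaud's theorem [Ra, 3.4.4] and class field theory, there are integers $0\le s_\tau\le12$ such that, for all $\alpha\in K_1^\times$ prime to $\ell$,
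$$\psi^{12}((\alpha))\equiv\prod_{\tau\in\operatorname{Gal}(K_1/\mathbb Q)}\tau(\alpha)^{s_\tau}\pmod{\mathfrak L}.$$

Fix a prime $q\nmid 6D$ with $q\equiv1\pmod{q_1}$ that splits completely in $K_1$ into principal primes, and let $\mathfrak q=(\alpha)$ be one of them. Over a totally ramified extension of $K_{1,\mathfrak q}$, the surface $A$ has good reduction. For one of its Frobenius eigenvalues $\beta$, a root of some $X^2-aX+q$ with $a\in\mathbb Z$, we get $\beta^{12}\equiv\prod\tau(\alpha)^{s_\tau}$. Both sides range over finite sets, so they are equal for large $\ell$.

Frobenius commutes with $B$, so no prime factor of $D$ splits in $k=\mathbb Q(\beta)$. Since $q_1$ splits in $\mathbb Q(\sqrt{-q})$, we have $a\neq0$. Hence $(\beta)$ is a split prime of $k$, and $k=\mathbb Q(\beta^{12})\subseteq K_1$. Comparing valuations above $q$ shows that $s_\tau$ is $12$ on one coset of $\operatorname{Gal}(K_1/k)$ and $0$ on the other. After possibly exchanging $\psi$ and $\psi'$, we have $\psi^{12}((\alpha))\equiv N_{K_1/k}(\alpha)^{12}$ for all $\alpha$.

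As $k$ embeds in $B$, a surface $A_0$ as in the statement exists, and we fix one for each possible $k$. Over a fixed number field, its Hecke character reduced modulo $\mathfrak L$ satisfies the same congruence as $\psi$. The quotient of the two characters thus has bounded order, and we let $K'$ be the field it cuts out.

Finally, $\alpha\mapsto\alpha/\bar\alpha$ maps $(\mathcal O_k/\ell)^\times$ onto $\mu_{\ell-1}$ or $\mu_{\ell+1}$ according as $\ell$ is split or inert. This gives the last two assertions. ∎

### 2.2 The Shimura curve

Fix a prime $q_0\equiv2\pmod3$ not dividing $D$, and let $X_0$ be the Shimura curve attached to $B$ with level $\Gamma_0(q_0)$. It has no elliptic points, so its genus is at least $2$.

Let $H\subset C$ be the subgroup of matrices with a double eigenvalue. Let $U\subset\widehat{\mathcal O}^\times$ be the level structure given by $\Gamma_0(q_0)$ and $H$, and let $\widetilde X/\mathbb Q$ be the corresponding curve. The cyclic group $\Sigma=C/H$ acts freely on $\widetilde X$.

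There are two geometric components, defined over $\mathbb Q(\sqrt{\ell^*})$ with $\ell^*=(-1)^{(\ell-1)/2}\ell$. We use $\Sigma$ to identify both with a single curve $X$, with Jacobian $J$. The map $\varphi:X\to X_0$ is étale. The genus $g$ of $X$ satisfies $g\asymp\deg\varphi\asymp\ell^2$ if $C$ is a Borel subgroup, and $g\asymp\deg\varphi\asymp\ell^3$ otherwise.

Choose level structures on $A$ and $A_0$ for which both Galois images lie in $C$ and the characters of Lemma 2.2 match. In the Borel case, use an eigenbasis for $A_0$. After a further extension of $K'$ of bounded degree, we obtain points $x,y\in\widetilde X(\overline{\mathbb Q})$ and a homomorphism $u:\operatorname{Gal}_{K'}\to\Sigma$ with
$$\sigma x=u(\sigma)x,\qquad\sigma y=u(\sigma)y\quad(\sigma\in\operatorname{Gal}_{K'}),\qquad\#\operatorname{im}u\gg\ell.\tag{2.1}$$
The point $y$ is defined over a ring class field of $k$ whose conductor is a bounded multiple of $\ell$.

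By Jacquet–Langlands and Selberg, the first positive eigenvalue of the Laplacian on $X$ is at least $3/16$. By the Li–Yau inequality, the gonality of $X$ is then $\gg g$ (cf. [Ab]).

### 2.3 A height pairing with values in the Hecke algebra

Let $\xi$ be the canonical class of $X$ divided by $2g-2$. We identify a point $z$ with the class of $z-\xi$ on its component. We write $\langle\,,\rangle$ and $|\cdot|$ for the Néron–Tate pairing and norm on $M=\operatorname{Pic}^0(\widetilde X_{\overline{\mathbb Q}})\otimes\mathbb R$.

For an endomorphism $t$, let $t^\dagger$ be its Rosati adjoint and $\operatorname{tr}t$ its trace on $H_1$. Let $\|t\|$ be its operator norm, and put $\|t\|_s=(\operatorname{tr}(t^\dagger t)^{s/2})^{1/s}$ and $(t,t')=\operatorname{tr}(t^\dagger t')$.

Let $\mathbb T$ be the real algebra of endomorphisms generated by all Hecke correspondences on $\widetilde X$. They are defined over $\mathbb Q$. We have
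$$M_{\mathbb C}=\bigoplus_\pi\pi^U\otimes M_\pi,\qquad\mathbb T_{\mathbb C}=\bigoplus_\pi\operatorname{End}(\pi^U),$$
where $\pi$ runs over automorphic representations of $B^\times$ of weight two and trivial central character, and Galois acts on $M_\pi$. Each $\pi^U$ occurs twice in $H_1$. The corresponding newforms are special at the primes dividing $D$, so none of them has complex multiplication.

**Definition 2.3.** For $P,Q\in M$, let $c(P,Q)\in\mathbb T$ be the element such that $(c(P,Q),t)=\langle tP,Q\rangle$ for all $t\in\mathbb T$.

If we regard $P$ as a family of linear maps $\widehat P:\overline{M}_\pi\to\pi^U$, then $c(P,Q)=\frac12\widehat Q\widehat P^*$. In particular $c(P,P)$ is positive semidefinite with trace $|P|^2$. Hölder's inequality gives
$$\|c(P,Q)\|_2^2\le\|c(P,P)\|_2\,\|c(Q,Q)\|_2,\qquad\|c(P,Q)\|_4^2\le\|c(P,P)\|_2\,\|c(Q,Q)\|.\tag{2.2}$$

## 3. Heights on $X$

We use adelically metrized line bundles as in [Zh]. Heights, intersection numbers and sums $\sum_v$ over places are normalized so as not to depend on the ground field.

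Give the canonical bundle of $X_0$ the metrics coming from its stable model and from the hyperbolic metric. Rescale the latter so that the resulting bundle $\overline\Omega$ is nef and all heights are at least $1$. Put $\overline F=\varphi^*\overline\Omega/(2g-2)$, and let $h(z)$ be the $\overline\Omega$-height of $\varphi(z)$. Then $\overline F$ is nef of degree $1$, with
$$\overline F(z)=\frac{h(z)}{2g-2},\qquad\overline F^2\ll\frac1g.$$
We have $h(y)\ll1$, and $h(x)=h(A)+O(1)$ by the Kodaira–Spencer isomorphism.

Let $\mu_v$ be the curvature measure of $\overline F$ at $v$, and $\operatorname{gr}_v$ the associated Green function with mean zero. The theorem of Faltings and Hriljac gives, for distinct $z,w\in X(\overline{\mathbb Q})$,
$$\langle z,w\rangle=\overline F(z)+\overline F(w)-\overline F^2-\sum_v\operatorname{gr}_v(z,w).\tag{3.1}$$

### 3.1 Green functions

A *sheet of radius $r$ at $z$* is an open disc around $z$ in $X_v^{\rm an}$ which $\varphi$ maps isomorphically onto the disc of radius $r$ around $\varphi(z)$. Radii are measured with $\overline\Omega$. Given a sheet, we put $\lambda_v(w)=\log(r/|w-z|_v)$ for $w$ in the sheet and $\lambda_v(w)=0$ otherwise.

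**Lemma 3.1.** *Every $z\in X(\overline{\mathbb Q})$ has sheets of radii $r_v$ with the following properties.*

1. *If $v\nmid Dq_0\ell\infty$, then $r_v=1$ and $\operatorname{gr}_v(z,\cdot)=\lambda_v$.*
2. *If $v\mid Dq_0\infty$, then $r_v\asymp1$ and $\operatorname{gr}_v(z,\cdot)=\lambda_v+O(1)$.*
3. *If $v\mid\ell$, then $r_v=\ell^{-2}$ and $\operatorname{gr}_v(z,\cdot)=\lambda_v+O(\log\ell)$.*

*If $z$ is a conjugate of $y$, the sheets above $\ell$ can instead be chosen so that $\operatorname{gr}_v(z,\cdot)=\lambda_v+O(1)$ and $\sum_{v\mid\ell}\log r_v\le-\frac12\log\ell$.*

*Proof.* In case (1), $\varphi$ extends to a finite étale map of smooth models, and the claim is clear.

At an archimedean place, $\operatorname{gr}_v=2\pi\int_0^\infty(p_s-1/\operatorname{vol}X)\,ds$, where $p_s$ is the heat kernel. The injectivity radius of $X$ is at least that of $X_0$. So the range $s\le1$ contributes $\lambda_v+O(1)$, and $p_1$ is uniformly bounded. By the spectral gap, the range $s\ge1$ contributes $O(1)$.

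Now let $v$ be finite, and let $\zeta$ be the boundary point of a sheet in the Berkovich curve. Then $\operatorname{gr}_v(z,w)=\lambda_v(w)+\operatorname{gr}_v(\zeta,w)$. Let $\varrho_v$ be the largest effective resistance between two points of $\operatorname{supp}\mu_v$. The expression of the Green function of a metrized graph in terms of voltages gives
$$|\operatorname{gr}_v(\zeta,w)|\le\varrho_v+\operatorname{dist}(\zeta,\operatorname{supp}\mu_v).\tag{3.2}$$
Paths in $X_0^{\rm an}$ lift to $X^{\rm an}$, with lengths divided by the local degree. Hence $\operatorname{dist}(\zeta,\operatorname{supp}\mu_v)\le\log(1/r_v)+O(1)$.

Suppose $v\mid Dq_0$. Over a fixed étale cover of $X_0$, the universal abelian surface extends to a proper model, on which its $\ell$-torsion is étale. This provides sheets of a radius independent of $\ell$.

- For $v\mid q_0$, the support of $\mu_v$ consists of two points joined by edges of bounded length.
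- For $v\mid D$, it consists of vertices of the Čerednik–Drinfeld graph. This graph has bounded valence and edge lengths, and a uniform spectral gap by Jacquet–Langlands and the Ramanujan bound in weight two.

In both cases $\varrho_v\ll1$, which proves (2).

Suppose $v\mid\ell$, normalized by $v(\ell)=1$. Sheets of radius $\ell^{-2}$ exist by Hensel's lemma applied to multiplication by $\ell$. On a supersingular residue disc of $X_0$, with Lubin–Tate parameter $s$, the torsion points are governed by the Newton polygon of $\ell T+sT^\ell+T^{\ell^2}$. The connected cover of full level $\ell$ behaves as follows (cf. [BW]).

- It splits over $v(s)>\ell/(\ell+1)$.
- It has a single point, corresponding to the Drinfeld curve, above the boundary of that disc.
- It has local degree $\ell(\ell-1)/2$ above the open segment $0<v(s)<\ell/(\ell+1)$.

The curve $X$ is the quotient of this cover by a group of order $1$ or $\ell$. Every point of $\operatorname{supp}\mu_v$ is therefore within distance $O(\ell^{-1}\log\ell)$ of the image of the Drinfeld point. So $\varrho_v\ll1$, and (3) follows.

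Finally let $z$ be a conjugate of $y$, so that $\varphi(z)$ is a canonical lifting. If $\ell$ is inert in $k$, we take the sheet over $v(s)>\ell/(\ell+1)$, whose boundary is the Drinfeld point.

If $\ell$ is split, let $1+s$ be the Serre–Tate parameter. At half of the places above $\ell$, the line marked by the level structure is multiplicative, and there is a sheet of radius $1$. At the other half it is étale, and the cover is given by $(1+s)^{1/\ell}$. There is then a sheet over $v(s)>\ell/(\ell-1)$, and the path from its boundary to $\operatorname{supp}\mu_v$ has local degree $\ell$. In each case the right side of (3.2) is $O(1)$, and the bound on the radii holds. ∎

### 3.2 Global estimates

Let $\overline\Theta$ be the canonically metrized nef bundle on $X$, of degree $2g$, whose height function is $|z|^2$.

**Proposition 3.2.**

1. *For all $z$ we have $|z|^2=h(z)+2\overline F(z)+O(\log\ell)$.*
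2. *We have $|y|^2\asymp\log\ell$.*
3. *Let $Z\subset X_0(\overline{\mathbb Q})$ be a finite set. Then $\langle z,\sigma y\rangle\ge-O_Z(1)$ for every $z\in\widetilde X(\overline{\mathbb Q})$ above $Z$ and every $\sigma\in\operatorname{Gal}_{\mathbb Q}$.*
4. *We have $\overline F\cdot\overline\Theta\ll\log\ell$ and $\overline\Theta^2\ll g\log\ell$.*

*Proof.* For $w=z$, formula (3.1) holds with $\sum_v\operatorname{gr}_v$ replaced by
$$-h(z)+\sum_v\lim_{w\to z}\big(\operatorname{gr}_v(z,w)+\log|w-z|_v\big).$$
Up to the errors in Lemma 3.1, the limit at $v$ is $\log r_v$. This gives (1) and (2).

In (3) we may assume that $z$ and $\sigma y$ are distinct and lie on the same component. We apply (3.1) with the sheets at $\sigma y$. If $\varphi(z)=\varphi(\sigma y)$, then $z$ lies in none of these sheets. Otherwise $\sum_v\lambda_v(z)$ is bounded in terms of the two distinct points $\varphi(z)$ and $\varphi(\sigma y)$ of $X_0$, which range over a finite set.

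By (1), the nef bundle $\overline\Theta+2g\overline F$ has essential minimum $O(\log\ell)$, and its degree is $4g$. Zhang's inequality [Zh, Theorem 1.10] bounds its self-intersection by $O(g\log\ell)$. Every term in the expansion of this number is non-negative, and (4) follows. ∎

## 4. Correspondences

Let $\overline F_1,\overline F_2,\overline\Theta_1,\overline\Theta_2$ be the pullbacks of $\overline F$ and $\overline\Theta$ to $X\times X$. For $t\in\operatorname{End}(J)\otimes\mathbb R$, let $\overline{[t]}$ be the pullback of the canonically metrized Poincaré bundle whose height at $(z,w)$ is $\langle tz,w\rangle$. We drop the bars for the underlying divisor classes.

Let $\Gamma\subset X\times X$ be an irreducible curve of degrees $n,m\ge1$ over the two factors, inducing $\gamma\in\operatorname{End}(J)$. Numerically $\Gamma=mF_1+nF_2-[\gamma]$, and
$$(aF_1+bF_2-[t])\cdot\Gamma=an+bm-(t,\gamma).\tag{4.1}$$
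Adjunction and the Hurwitz formula give $\Gamma^2\ge-(2g-2)\min(n,m)$. Since $\Gamma^2=2nm-\|\gamma\|_2^2$, we obtain
$$\|\gamma\|_2^2\le2nm+2g\min(n,m).\tag{4.2}$$

The first consequence is essentially in [Vo].

**Lemma 4.1.** *If $a,b>0$ satisfy $ab\ge\|t\|_2^2$ and $a^2\ge2g\|t\|_2^2$, then $aF_1+bF_2-[t]$ is nef.*

*Proof.* By (4.2), $(an+bm)^2\ge2abnm+a^2n^2\ge\|t\|_2^2\|\gamma\|_2^2$. Now use (4.1). ∎

For curves of small degree we need more precise information. Bakker and Tsimerman [BT] obtained related results by hyperbolic geometry.

**Lemma 4.2.** *If $n,m\le\ell^{1/2}$, then $\Gamma$ is a geometric component of a Hecke correspondence.*

*Proof.* Fix a prime $q\nmid Dq_0$ and let $T=T_q^2$, a symmetric étale correspondence on $X$. The Galois representations attached to the $\pi$ stay absolutely irreducible on every open subgroup [Ri]. If two of them become isomorphic on an open subgroup, they are quadratic twists of each other, so $T$ has the same eigenvalue on both. Hence $T$ is central in $\operatorname{End}(J_{\overline{\mathbb Q}})$.

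For all $z,z'$, the effective divisors $\Gamma T(z)+T\Gamma(z')$ and $T\Gamma(z)+\Gamma T(z')$ are therefore linearly equivalent. Their degree is $O(\ell^{1/2})$, which is less than the gonality, so they are equal. Taking $z'$ general gives $\Gamma T(z)=T\Gamma(z)$ for all $z$.

Let $S$ be the finite set of points of the first factor above which some branch of $\Gamma$ is ramified. The branches of $T$ are local isomorphisms. So the corresponding set for $T\Gamma$ is $S$, and the one for $\Gamma T$ is $\{z:T(z)\cap S\ne\emptyset\}$. Thus $S$ is stable under $T$. All orbits of $T$ are infinite, so $S$ is empty.

By symmetry, the normalization of $\Gamma$ is étale over both factors. It therefore comes from an element of the commensurator of the fundamental group of $X$, which is $B^\times_+/\mathbb Q^\times$. ∎

## 5. A height inequality

**Proposition 5.1.** *Let $t\in\operatorname{End}(J)\otimes\mathbb R$ and $a,b>0$ be such that $aF_1+bF_2-[t]$ is nef. Let $(y_i,x_i)$, $1\le i\le r$, be algebraic points of $X\times X$ with the $x_i$ distinct, $h(y_i)+\log\ell\le H_1$ and $h(x_i)+\log\ell\le H_2$. Suppose that for some $\eta\ge(a+b+\|t\|)/g$ and all $i$,*
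$$\langle ty_i,x_i\rangle\ge\eta+2a\overline F(y_i)+2b\overline F(x_i).$$
*Then*
$$r\,\eta\,\min\Big(a,\frac\eta{H_1}\Big)\min\Big(\frac br,\frac\eta{H_2}\Big)\ll\mathcal E,$$
*where*
$$\mathcal E=(a+b+\|t\|)\frac{ab}g+(a+b)\|t\|^2\log\ell+\|t\|^3g^2\log\ell.$$

*Proof.* Put $\overline V=2a\overline F_1+2b\overline F_2-\overline{[t]}$. The class $V$ is ample, $V^2\le8ab$, and each $(y_i,x_i)$ has $\overline V$-height at most $-\eta$.

We may perturb $a,b,t$ to make them rational, and add $\kappa\overline\Theta_2$ to $\overline V$ for a small rational $\kappa>0$. This changes all the quantities below by arbitrarily small amounts, and we suppress it in the notation. Its purpose is to make $\overline V+N_0\overline\Theta_1$ nef for large $N_0$, so that Proposition A.1 applies.

*Step 1: the self-intersection.* The bundle $\overline{[t]}$ is flat on the fibres of both projections, and has height zero along $\xi$ on each of them. So the terms of $\overline V^3$ that are linear in $t$ vanish. Let $\overline\Theta_t$ be the bundle with height $|tz|^2$. By Faltings–Hriljac,
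$$\overline V^3=24ab(a+b)\overline F^2-6a\,\overline F\cdot\overline\Theta_t-6b\,\overline F\cdot\overline\Theta_{t^\dagger}-\overline{[t]}^3.$$
The bundles $\|t\|^2\overline\Theta-\overline\Theta_t$ and $\|t\|(\overline\Theta_1+\overline\Theta_2)\pm2\overline{[t]}$ are nef. Proposition 3.2(4) then gives
$$\overline F\cdot\overline\Theta_t\ll\|t\|^2\log\ell,\qquad\big|\overline{[t]}^3\big|\ll\|t\|^3(\overline\Theta_1+\overline\Theta_2)^3\ll\|t\|^3g^2\log\ell,$$
and the same bound holds for $t^\dagger$. Hence $\overline V^3\ge-O(\mathcal E)$.

*Step 2: the essential minimum.* Let $z_0,w_0$ vary in a fixed infinite set of points of $X_0$ of bounded height. Since $|\varphi^*z_0|^2\ll g$, the mean of $\langle tz,w\rangle$ over $\varphi^{-1}(z_0)\times\varphi^{-1}(w_0)$ is $O(\|t\|/g)$. So a Zariski dense set of points has $\overline V$-height at most some $e$ with $0\le e\ll(a+b+\|t\|)/g$.

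*Step 3: most sections are small.* For $N$ large and divisible and $0\neq s\in H^0(NV)$, put $h(s)=\sum_v\log\|s\|_{v,\sup}$. By Step 2, $h(s)\ge-Ne$. By Proposition A.1 and Minkowski's second theorem, there is a basis $(s_\nu)$ with
$$\sum_\nu\big(h(s_\nu)+Ne\big)\le N^3\Big(\frac{eV^2}2-\frac{\overline V^3}6\Big)+o(N^3)\ll N^3\mathcal E.$$
All the terms on the left are non-negative. So the $s_\nu$ with $h(s_\nu)\le N\eta/2$ span a subspace $W$ of codimension $\ll N^2\mathcal E/\eta$.

*Step 4: small sections vanish.* Suppose $h(s)\le N\eta/2$. Let $(j_1,j_2)$ be minimal among the exponents of the non-zero Taylor coefficients of $s$ at $(y_i,x_i)$. This coefficient is a non-zero element of the fibre of $NV\otimes\Omega_1^{j_1}\otimes\Omega_2^{j_2}$.

We bound it by Cauchy's inequality on the product of the sheets of Lemma 3.1, shrunk to radius $1/g$ at the archimedean places. At a finite place, a trivializing section of $V$ has constant norm on such a product, because the logarithm of its norm is harmonic on each horizontal and vertical disc.

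At an archimedean place, the Bergman kernel of $X$ is $O(1)$ relative to the hyperbolic metric, since the injectivity radius is bounded below. So there is a trivializing section whose log-norm varies by $O((a+b+\|t\|)/g^2)$ on the product. This is at most $\eta/4$.

The product formula now yields
$$0\le-N\eta+\tfrac12N\eta+\tfrac14N\eta+O(j_1H_1+j_2H_2).$$
Put $I_1=c_0\min(a,\eta/H_1)$ and $I_2=c_0\min(b/r,\eta/H_2)$, for a small enough constant $c_0\in(0,1/2)$, and adjust them slightly to be rational. Then for every section in $W$, all Taylor coefficients with $j_1<NI_1$ and $j_2<NI_2$ vanish at each of the $r$ points.

*Step 5: these conditions are independent.* The class $V-rI_2F_2$ is ample. For large $N$, the space $H^0(NV)$ therefore surjects onto the sections over the disjoint union of the thickened curves $X\times NI_2[x_i]$. On each of these, $NV$ is filtered by line bundles of degree $2aN$ on $X$. As $I_1<a$, the sections there surject onto those over $NI_1[y_i]\times NI_2[x_i]$.

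Hence $\operatorname{codim}W\ge rI_1I_2N^2$. Comparing with Step 3 finishes the proof. ∎

**Corollary 5.2.** *Let $z,w\in X(\overline{\mathbb Q})$ satisfy $h(z)=h(w)=h\gg\ell^{25}$. Suppose that $\|t\|\le g$, that $1\le a\le g^{4/3}$, and that $a(F_1+F_2)-[t]$ is nef. Then $\langle tz,w\rangle\le4ah/g$.*

*Proof.* Otherwise Proposition 5.1 applies with $r=1$, $b=a$ and $\eta=h/g$. It gives $h/g^3\ll g^5\log\ell$, so $h\ll\ell^{24}\log\ell$. This is false for large $\ell$. ∎

## 6. Heegner points

For a character $\chi$ of $\operatorname{Gal}_k$, write $M_{\pi,\chi}$ for the $\chi$-eigenspace of $M_\pi$, and $P_{\pi,\chi}$ for the component of $P$ in $\pi^U\otimes M_{\pi,\chi}$. We have $y=\sum y_{\pi,\chi}$, with $\chi$ ranging over $O(\ell)$ ring class characters. We use two known results.

**Theorem 6.1** (Kolyvagin; Nekovář [Ne, Theorem 3.2]). *If $y_{\pi,\chi}\ne0$, then $M_{\pi,\chi}$ is one-dimensional.*

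Nekovář's hypothesis concerning complex multiplication holds because no $\pi$ has CM.

**Theorem 6.2** (Gross–Zagier; Yuan–Zhang–Zhang [YZZ, Theorem 1.2]). *The height of the $\chi$-component of the image of a CM point under the parametrization given by a pure tensor $f\in\pi$ is*
$$\frac{\zeta(2)\,L'(\frac12,\pi,\chi)}{4\,L(1,\eta_k)^2\,L(1,\pi,\operatorname{ad})}\prod_v\alpha_v(f_v).$$
*Here $\eta_k$ is the quadratic character of $k$, and $\alpha_v$ is the normalized integral over $k_v^\times/\mathbb Q_v^\times$ of the matrix coefficient of $f_v$ against $\chi_v$. The invariant pairing on $\pi^U$ is the pairing $f_1\circ f_2^\vee$ divided by the volume of $\widetilde X$.*

The second theorem implies that $y$ is not concentrated on few eigenspaces.

**Lemma 6.3.** *For every $\varepsilon>0$ we have $\|c(y,y)\|_2\ll\ell^\varepsilon g^{-1/2}$.*

*Proof.* By local multiplicity one, $|y_{\pi,\chi}|^2$ is computed by Theorem 6.2 from a single pure tensor $f\in\pi^U$ with $f\circ f^\vee=1$. Its invariant norm squared is $\asymp1/g$.

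For unit vectors the local factors are bounded. Away from $\ell$ this follows from temperedness, since the level and the conductor are bounded there. At $\ell$ the torus $k_\ell^\times/\mathbb Q_\ell^\times$ is compact in the inert case. In the split case, the matrix coefficient at an element of valuation $j$ is $\ll\min\big(1,\ell^{3}(|j|+1)\ell^{-|j|/2}\big)$ by [CHH], and the sum over $j$ is $O(1)$. Since $L(1,\pi,\operatorname{ad})\gg\ell^{-\varepsilon}$ by [HL], we find
$$|y_{\pi,\chi}|^2\ll\ell^\varepsilon g^{-1}\,|L'(\tfrac12,\pi,\chi)|.\tag{6.1}$$

Fix $\chi$, put $Q=g/\ell$, and consider the $\pi$ with $y_{\pi,\chi}\ne0$.

- In the inert case $Q\asymp\ell^2$. The corresponding newforms have level dividing $Dq_0\ell^2$, and $L(s,\pi,\chi)$ has conductor $O(\ell^4)$.
- In the split case $Q\asymp\ell$. The representation $\pi_\ell$ is a constituent of a principal series whose inducing characters agree on units with the two components of $\chi$ above $\ell$. So a Dirichlet twist depending only on $\chi$ takes all these forms to level dividing $Dq_0\ell$, with one fixed nebentypus. The conductor of $L(s,\pi,\chi)$ is $O(\ell^2)$.

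In both cases the level is $O(Q)$, and the approximate functional equation expresses $L'(\frac12,\pi,\chi)$ by sums of length $Q^{1+\varepsilon}$. For newforms of weight two, level $O(Q)$ and fixed nebentypus, the large sieve inequality reads (cf. [IK, Chapter 7])
$$\sum_f\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2\ll(QN)^\varepsilon(Q+N)\sum_{n\le N}|a_n|^2.$$
It gives $\sum_\pi|L'(\frac12,\pi,\chi)|^2\ll Q^{1+\varepsilon}$. Summing over $\chi$ and using (6.1),
$$\sum_{\pi,\chi}|y_{\pi,\chi}|^4\ll\ell^{\varepsilon}g^{-2}\cdot\ell Q=\ell^{\varepsilon}g^{-1}.$$

Finally, $c(y,y)=\sum c(y_{\pi,\chi},y_{\pi,\chi})$, and each term has $\|\cdot\|_2$ at most $|y_{\pi,\chi}|^2$. By (2.1), $y_{\pi,\chi}$ lies in the eigenspace of $\operatorname{im}u$ determined by $\chi|_{\operatorname{Gal}_{K'}}$. So two terms are orthogonal unless they have the same $\pi$ and the same restriction of $\chi$. At most $[K':k]\ll1$ characters share a restriction, and the lemma follows. ∎

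The first theorem bounds the correlation between $x$ and $y$ from below in terms of their correlations with their own conjugates. Write $\mathbf E$ for the mean over $\operatorname{Gal}_k$.

**Lemma 6.4.** *We have*
$$\mathbf E_\tau\|c(\tau y,x)\|_2^2\ \ge\ \mathbf E_\sigma\big(c(y,\sigma y),c(x,\sigma x)\big).$$

*Proof.* We may argue for one $\pi$ at a time. Choose an orthonormal basis $(e_i)$ of $\pi^U$, and write the $\pi$-components of $y$ and $x$ as $\sum e_i\otimes y_i$ and $\sum e_i\otimes x_i$. Recall that each $y_i$ is the sum of its $\chi$-components.

By orthogonality of characters, the left side is $\frac12\sum_{\chi,i,j}|\langle y_{i,\chi},x_{j,\chi}\rangle|^2$. By Theorem 6.1 the vectors $y_{i,\chi}$ and $x_{j,\chi}$ are linearly dependent, so this equals $\frac12\sum_\chi|y_{\pi,\chi}|^2|x_{\pi,\chi}|^2$.

The right side is $\frac12\sum_{\chi,i,j}\langle y_{i,\chi},y_{j,\chi}\rangle\langle x_{j,\chi},x_{i,\chi}\rangle$. By Cauchy–Schwarz it is at most the same quantity. ∎

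## 7. The uniformity result

Until Theorem 1.2 is proved we put $h=h(x)$ and suppose, for a contradiction, that $h\gg\ell^{25}$. When we apply sections 4 and 5 to an element of $\mathbb T$ and a pair of points of $\widetilde X$, we use its block between the two components containing these points. Passing to a block does not increase any of our norms.

### 7.1 The point $x$ is correlated with $y$

**Lemma 7.1.** *We have $\|c(x,x)\|\ll h/g$.*

*Proof.* Let $e\in\mathbb T$ be a minimal orthogonal projector, so that $\operatorname{tr}e\ll1$. The quadratic form $\langle e(z-w),z-w\rangle$ is positive semidefinite, so $(\operatorname{tr}e)(F_1+F_2)-[e]$ is nef. Corollary 5.2 gives $(c(x,x),e)=\langle ex,x\rangle\ll h/g$. Take $e$ inside the top eigenspace of $c(x,x)$. ∎

**Lemma 7.2.** *Fix $\varepsilon>0$ and let $\ell$ be large. For $\sigma\in\operatorname{Gal}_k$, put $t_\sigma=g\,c(y,\sigma y)$, and let $a=\varepsilon g|y|^2$. Then $a(F_1+F_2)+[t_\sigma]$ is nef on every component of $\widetilde X\times\widetilde X$.*

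*Proof.* By (4.1) we must show that $(t_\sigma,\gamma)\ge-a(n+m)$ for every irreducible curve $\Gamma$ that is not a fibre. By (2.2) and Lemma 6.3,
$$\|t_\sigma\|_2\ll\ell^{1/10}g^{1/2}.\tag{7.1}$$
If $\max(n,m)>\ell^{1/2}$, then (4.2) gives $|(t_\sigma,\gamma)|\ll\ell^{1/10}(g^{1/2}+g\ell^{-1/4})(n+m)$, which suffices.

Otherwise Lemma 4.2 shows that $\Gamma$ is a component of a Hecke correspondence $T$. Modulo scalars $U_\ell$ is a pro-$\ell$ group, and $n<\ell$, so the element defining $T$ normalizes $U_\ell$. Consequently $T$ has degree $n=m$ and two geometric components, which are Galois conjugate. Since $t_\sigma$ is Galois invariant,
$$(t_\sigma,\gamma)=\tfrac12(t_\sigma,T)=\tfrac g2\langle Ty,\sigma y\rangle.$$

The level away from $\ell$ is fixed, so temperedness shows that $\|T\|/n\to0$ as $n\to\infty$, uniformly in $\ell$. Hence $|\langle Ty,\sigma y\rangle|\le\varepsilon n|y|^2$ once $n$ exceeds some $n_0(\varepsilon)$.

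For $n\le n_0(\varepsilon)$, the points of the effective divisor $Ty$ lie above a finite subset of $X_0$ that does not depend on $\ell$. Proposition 3.2(3) gives $\langle Ty,\sigma y\rangle\ge-O(1)$. This suffices because $|y|^2\asymp\log\ell$. ∎

**Proposition 7.3.** *There exist $\tau\in\operatorname{Gal}_k$ and $t\in\mathbb T$ with $\|t\|\le1$ such that*
$$\langle t\,\tau y,x\rangle\gg\ell^{-1/10}h^{1/2}.$$

*Proof.* By definition, $g\big(c(y,\sigma y),c(x,\sigma x)\big)=\langle t_\sigma x,\sigma x\rangle$. Lemma 7.2, (7.1) and Corollary 5.2 show that for all $\sigma\in\operatorname{Gal}_k$,
$$\langle t_\sigma x,\sigma x\rangle\ge-4\varepsilon|y|^2h.\tag{7.2}$$

For $\sigma=1$ we can do better. Put $t'=t_1-\frac14|y|^2$, on the component containing $x$. For the diagonal, $(t',1)=\frac g2|y|^2-\frac14|y|^2\cdot2g=0$. Any other irreducible curve meets the diagonal non-negatively, which says $\operatorname{tr}\gamma\le n+m$. So $2a(F_1+F_2)+[t']$ is nef, with $a$ as in Lemma 7.2. Corollary 5.2 and Proposition 3.2(1) give
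$$\langle t_1x,x\rangle\ge\tfrac14|y|^2|x|^2-8\varepsilon|y|^2h\ge(\tfrac15-8\varepsilon)|y|^2h.\tag{7.3}$$

For $\sigma\in\operatorname{Gal}_{K'}$, (2.1) gives $t_\sigma=u(\sigma)t_1$ and $\sigma x=u(\sigma)x$. Hence $\langle t_\sigma x,\sigma x\rangle=\langle t_1x,x\rangle$. These $\sigma$ form a subgroup of bounded index in $\operatorname{Gal}_k$. Choose $\varepsilon$ small in terms of the bound on this index. Then (7.2), (7.3) and Lemma 6.4 provide a $\tau$ such that $c=c(\tau y,x)$ satisfies $\|c\|_2^2\gg h/g$.

On the other hand, (2.2) and Lemmas 6.3 and 7.1 give $\|c\|_4^2\ll\ell^{1/10}g^{-1/2}\cdot h/g$. By Hölder's inequality,
$$\|c\|_1\ge\|c\|_2^3/\|c\|_4^2\gg\ell^{-1/10}h^{1/2}.$$
Let $t$ be the partial isometry in the polar decomposition of $c$. Then $\langle t\,\tau y,x\rangle=(c,t)=\|c\|_1$. ∎

### 7.2 Conclusion

**Theorem 7.4** (Theorem 1.2). *Every large exceptional prime satisfies $h(A)\le\ell^{25}$.*

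*Proof.* By Remark 1.4 we may assume that we are in the situation of section 2. If the inequality fails, then $h\gg\ell^{25}$, and we can take $t$ and $\tau$ from Proposition 7.3. Define $\eta$ by $2\eta=\langle t\,\tau y,x\rangle$. By Propositions 7.3 and 3.2,
$$\ell^{-1/10}h^{1/2}\ll\eta\ll(h\log\ell)^{1/2}.\tag{7.4}$$

Since $t$ commutes with Galois, all conjugates of the pair $(\tau y,x)$ give the same value $2\eta$. By (2.1), and because $\Sigma$ acts freely, we can choose $r\asymp\ell$ conjugates $(y_i,x_i)$ that lie on one component of $\widetilde X\times\widetilde X$ and have distinct $x_i$. Set
$$b=\frac{(g-1)\eta}{2h},\qquad a=\frac{2g}b\asymp\frac h\eta.$$

The relevant block of $t$ has $\|t\|_2^2\le2g$, and $a\ge2g$ by (7.4). So $aF_1+bF_2-[t]$ is nef by Lemma 4.1. We have $2b\overline F(x_i)=\eta/2$. By (7.4) and $g\gg\ell^2$, both $2a\overline F(y_i)$ and $(a+b+1)/g$ are at most $\eta/2$.

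Thus Proposition 5.1 applies with $H_1\asymp\log\ell$ and $H_2\asymp h$. Using (7.4) again, we have
$$a\gg\frac\eta{\log\ell},\qquad\frac br\gg\frac\eta h,\qquad\mathcal E\ll\frac h\eta\log\ell.$$
The conclusion of the proposition is therefore
$$\frac{\ell\,\eta^3}{h\log\ell}\ll\frac h\eta\log\ell.$$
This says $\eta\ll\ell^{-1/4}(h\log\ell)^{1/2}$, which contradicts (7.4) for large $\ell$. ∎

**Theorem 7.5** (Theorem 1.3). *The surface $A$ has fewer than $2^{22}$ large exceptional primes.*

*Proof.* We use the argument of [MW] and [Lo] for all the primes at once. Let $\ell_1<\dots<\ell_N$ be large exceptional primes. For each of them write $A^2[\ell]=W_\ell\otimes\mathbb F_\ell^4$, where Galois acts on the plane $W_\ell$ and $\operatorname{End}(A^2)$ acts on $\mathbb F_\ell^4$. The kernel on $A^2[\ell]$ of any endomorphism has the form $W_\ell\otimes S$ for a subspace $S$.

By Lemma 2.1 there is a subgroup $\Gamma_\ell\subset A^2[\ell]$, defined over $K_1$, that is not of this form. In the Borel case we take a stable line in one copy of $W_\ell$. In the other case we take the graph, inside two copies of $W_\ell$, of a non-scalar element of $C$.

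Any isogeny $A^2/\bigoplus_i\Gamma_{\ell_i}\to A^2$ then has degree divisible by every $\ell_i$. Indeed, if its degree were prime to $\ell_i$, composing with the projection would give an endomorphism of $A^2$ with kernel $\Gamma_{\ell_i}$ on $A^2[\ell_i]$.

By the isogeny theorem of Gaudron and Rémond [GR, Théorème 1.4], applied in dimension $4$ over $K_1$, there is such an isogeny of degree $\ll\max(1,h(A))^{2^{17}}$. Theorem 7.4 applied to $\ell_1$ now gives
$$\ell_1^N\le\ell_1\cdots\ell_N\ll\ell_1^{25\cdot2^{17}}.$$
For $\ell_1$ large this forces $N\le25\cdot2^{17}<2^{22}$. ∎

**Remark 7.6.** For the six excluded discriminants, inertia of order $4$ can occur at arbitrarily many places. The quadratic character in Lemma 2.1 then no longer ranges over a finite set, and we have no point $y$ satisfying (2.1) over a field of bounded degree. To remove the remaining exceptional primes for the other discriminants, one would have to treat the range $h(A)\le\ell^{25}$, where the last term of $\mathcal E$ cannot be neglected.

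## Appendix A. A lower bound for the arithmetic volume

The bundle $\overline V$ of section 5 need not be semipositive, so the arithmetic Hilbert–Samuel theorem does not apply to it. Vojta deals with a similar difficulty through arithmetic Riemann–Roch and estimates for analytic torsion. We use instead Yuan's inequality [Yu, Theorem 2.2]: if $\overline L$ and $\overline M$ are nef on a projective surface over a number field, then
$$\chi_{\sup}\big(N(\overline L-\overline M)\big)\ge\frac{N^3}6\big(\overline L^3-3\overline L^2\overline M\big)-o(N^3).$$
It is stated there for ample hermitian bundles, and the nef adelic case follows by approximation.

**Proposition A.1.** *Let $\overline V$ be an adelically metrized $\mathbb Q$-line bundle on $X\times X$. Suppose that $V$ is ample and that $\overline V+N_0\overline\Theta_1$ is nef for some $N_0\geq 0$. Then, for $N$ large and divisible,*
$$\chi_{\sup}(N\overline V)\ge\frac{N^3}6\overline V^3-o(N^3).$$

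*Proof.* After division by $N^3$, both sides are continuous for uniform changes of the metrics. Since $V$ is ample, they change by the same amount when the metrics are multiplied by a constant.

Approximate $\overline\Theta$ by a semipositive bundle $\overline\Theta'$ defined on a projective model $\mathcal X$ of $X$ over a ring of integers. By [CMPT] there is a finite morphism $f:\mathcal X\to\mathbb P^1$. After enlarging the ground field, choose an elliptic curve with a global Weierstrass model having good reduction everywhere. Give $\mathcal O(1)$ the canonical metrics of the associated Lattès map, and let $\overline P$ be its pullback by $f$.

Then $\overline P$ is nef and $\overline P^2=0$. It is ample on every fibre of $\mathcal X$. At each archimedean place its curvature has a positive continuous density outside a finite set.

Cut off the curvature of $\overline\Theta'$ near that finite set and renormalize its mass. This alters the metric by an arbitrarily small amount, and makes $m\overline P-N_0\overline\Theta'$ semipositive for large $m$. Consequently
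$$\overline L=(\overline V+N_0\overline\Theta_1)+(m\overline P-N_0\overline\Theta')_1$$
is semipositive, and it becomes nef after multiplying the metrics by a constant.

Put $\overline M=m\overline P_1$. Because $\overline P^2=0$, we have $\overline L\,\overline M^2=\overline M^3=0$, and so
$$\overline L^3-3\overline L^2\overline M=(\overline L-\overline M)^3.$$
Yuan's inequality therefore proves the proposition for $\overline L-\overline M$. Up to a constant, this is $V$ with metrics arbitrarily close to those of $\overline V$. ∎
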